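\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vm}{v_{max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\title{CELLULAR AUTOMATA FOR TRAFFIC FLOW:\\ RIGOROUS RESULTS FOR ALL MAXIMUM VELOCITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove results for the fundamental diagram of the Nagel--Schreckenberg model which hold uniformly in the maximum velocity $\vm$. Two methods are used, one path-oriented and one jam-oriented. Together they determine the flow on large rings up to a universal factor, for all densities $c$, braking probabilities and maximum velocities. On the free-flow branch, up to a flow which does not shrink with $\vm$, the exact formula for $\vm=1$ extends to every $\vm$ with a uniform error $O(c^3\ln(1/c))$. As $\vm\to\infty$ the capacity stays below one and the jamming transition becomes sharp. Without a speed limit the flow remains positive as $c\to0$.
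\end{abstract}

\section{Introduction}

The cellular automaton of Nagel and Schreckenberg \cite{ns} describes $N$ cars on a ring of $L$ sites, at density $c=N/L$. We number the cars against the driving direction, with $x_{k+N}=x_k-L$. Car $k$ has position $x_k$, velocity $v_k\in\{0,\dots,\vm\}$ and gap $g_k=x_{k-1}-x_k-1$. In each time step all cars perform the following operations in parallel:\\[0.2cm]
1) Acceleration: $u_k=\min(v_k+1,\vm)$\\
2) Slowing down: $u_k\to\min(u_k,g_k)$\\
3) Randomization: $v_k\to\max(u_k-\xi_k(t),0)$\\
4) Car motion: $x_k\to x_k+v_k$\\[0.2cm]
The noise variables $\xi_k(t)$ of the $N$ cars are independent. They equal $1$ with probability $p\in(0,1)$ and $0$ with probability $q=1-p$. Below, $u_k(t)$ is the value after step 2). The flow is $f=cV$, where $V$ is the mean velocity in a stationary state.

For $\vm=1$ the flow of the infinite system is known exactly \cite{ssni,ss}:
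\begin{equation}\label{f1}
f_1(c)=\tfrac12\Big(1-\sqrt{1-4qc(1-c)}\Big).
\end{equation}
For $\vm>1$, Schadschneider and Schreckenberg \cite{ss} use cluster approximations. Later work includes other mean-field theories \cite{rev,css,dai} and few-body approximations at low density \cite{bb,bain}. These often agree well with simulations, but they have no error bounds. For large $\vm$ the evidence is mainly numerical. Sasv\'ari and Kert\'esz \cite{sk} found that without a speed limit the flow does not vanish as $c\to0$, contrary to mean-field theory. Makowiec and Miklaszewski \cite{mm} suggested that for large $\vm$ the maximal flow approaches $1$ for every $p<1$. We shall prove the first statement and show that the second fails in the thermodynamic limit.

Our lower bounds hold for every ring and every stationary state. Our upper bounds concern $\bar f(c)$, the largest limit point of $f$ as $L\to\infty$ and $N/L\to c$, at fixed $p$ and finite $\vm$. We do not assume that a limit exists. The flows of isolated cars and of isolated holes define the triangle
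\[
f_\triangle(c)=\min\{c(\vm-p),\,q(1-c)\}.
\]
In Sects.~2 and 3 we show that, for all parameters,
\begin{equation}\label{univ}
f\ge\tfrac18 f_\triangle,\qquad \bar f\le\tfrac43 f_\triangle .
\end{equation}
Section 4 extends (\ref{f1}) to the free-flow branch of every $\vm$, and Sect.~5 treats the limit $\vm\to\infty$.

\section{Path-Oriented Approach}

Representations by a minimum over paths are familiar for deterministic traffic \cite{dag} and for $\vm=1$, where they give the first-passage model of Sepp\"al\"ainen \cite{sep}. For $\vm>1$ the cars remember their velocities. We control this memory by observing that a blocked car inherits the velocity of its leader, up to one unit.

Put $M=\vm-1$ and $h=1/c-2$. A \emph{path} of $T$ steps is a sequence of cars $k(0),\dots,k(T)$ with $k(t+1)-k(t)\in\{0,1\}$. Step $t$ is a \emph{stay} if this difference is $0$ and a \emph{jump} otherwise. It \emph{reads} the variable $\xi=\xi_{k(t+1)}(t)$, and we write $\eta=1-\xi$. Let $n$ be the number of jumps and $s$ the sum of $\eta$ over the stays. The path carries a velocity $w$, defined by $w(0)=0$ and
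\begin{equation}\label{w}
w(t+1)=\begin{cases}\min(w(t)+\eta,M)&\text{in a stay,}\\ \max(w(t)-\xi,0)&\text{in a jump.}\end{cases}
\end{equation}
Its cost is
\begin{equation}\label{S}
S=\sum_{\rm stays}\big(w(t)+\eta\big)+hn .
\end{equation}
The cost cannot increase when some $\xi$ is raised, or when $w$ is reset to $0$ on the way. Let $S_T$ be the least cost of a path of $T$ steps which ends at car $0$.

\begin{lemma}\label{path}
In every stationary state on a ring, $VT\ge \E S_T-L$.
\end{lemma}

\begin{proof}
The rules give $x_j(t+1)\le x_{j-1}(t)-1$. Hence $g_j\ge v_{j-1}$ after every update, and so at all times in a stationary state. Put $z_j=\min(v_j,M)$. We construct a path backwards from $k(T)=0$. If $k(t+1)=j$, step $t$ is a stay when $g_j(t)>z_j(t)$ and a jump otherwise.

In a stay $u_j=z_j+1$, so $v_j(t+1)=z_j(t)+\eta$. In a jump $u_j=g_j$, so
\[
v_j(t+1)\ge\max(v_{j-1}(t)-\xi,0),\qquad x_j(t+1)\ge x_{j-1}(t)-2 .
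\]
By induction $z_{k(t)}(t)\ge w(t)$. Adding the displacements along the path gives
\[
x_0(T)-x_{-n}(0)\ge\sum_{\rm stays}(w+\eta)-2n .
\]
Finally $x_{-n}(0)-x_0(0)\ge n/c-L$, and we take expectations.
\end{proof}

On the ring the noise is periodic in $k$. We speak of the \emph{line} if it is independent for all $k\in\mathbb Z$.

\begin{lemma}\label{line}
Give each of finitely many paths a cost which is a nonincreasing function of the variables $\xi$ that it reads. Then the least cost is stochastically at least as large on the ring as on the line.
\end{lemma}

\begin{proof}
Replace periodic by independent noise at one time $t$ after another. Fix the noise at all other times and consider the event that some cost lies below a given number. Each path reads one variable at time $t$. The event is therefore either certain, or it says that $\xi_k(t)=1$ for some $k$ in a fixed, possibly empty, set. In the second case its probability is $1-q^j$, where $j$ is the number of distinct variables in this set. The replacement does not decrease $j$.
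\end{proof}

We now put the solution for $\vm=1$ into this language. In that model the variables $Y_k=x_k+k$ obey
\begin{equation}\label{Y}
Y_k(t+1)=\min\{Y_k(t)+\eta_k(t),\,Y_{k-1}(t)\}.
\end{equation}
The gaps are queues in series, with the empty sites as customers. A nonempty queue releases a customer with probability $q$. If the input is a Bernoulli sequence of mean $U<q$, then in equilibrium so is the output, and the past output is independent of the queue length \cite{hb}. This gives a stationary state on the line in which the moves of any one car are independent with mean $U$. The gaps at any one time are independent, with the law found in \cite{ss},
\[
D_0=1-\frac Uq,\qquad D_j=\frac Uq(1-r)r^{j-1}\quad(j\ge1),\qquad r=\frac{pU}{q(1-U)} .
\]
The mean gap is $\lambda=U(1-U)/(q-U)$, so that
\begin{equation}\label{U}
U(\lambda)=\tfrac12\Big(\lambda+1-\sqrt{(\lambda+1)^2-4q\lambda}\Big).
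\end{equation}
In particular $U(1)=1-\sqrt p$ and $cU(1/c-1)=f_1(c)$. For $\lambda\ge1$ we have $U\ge q/2$, so a gap exceeds $j$ with probability at most $e^{-j/(2\lambda)}$.

Let $F_\lambda(T)$ be the minimum of $s+\lambda n$ over the paths of $T$ steps ending at car $0$. Iterating (\ref{Y}) gives $Y_0(T)=\min\{s+Y_{-n}(0)\}$. Thus $F_\lambda(T)$ differs from the binomial variable $Y_0(T)-Y_0(0)$ by at most
\begin{equation}\label{Delta}
\Delta_T=\max_{n\le T}|Y_{-n}(0)-Y_0(0)-\lambda n| ,
\end{equation}
the maximal deviation of a centred random walk. On the line it follows that
\begin{equation}\label{F}
\E F_\lambda(T)=U(\lambda)T+O(\sqrt T),
\end{equation}
locally uniformly in $\lambda$. By Chernoff's bound, $\Prob\big(F_\lambda(T)\le(U(\lambda)-\epsilon)T\big)$ decays exponentially in $T$ for each $\epsilon>0$.

For any $\vm$ the rules imply $x_k(t+1)\ge\min\{x_k(t)+\eta_k(t),x_{k-1}(t)-1\}$. Hence $x_0(T)-x_0(0)\ge F_{1/c-1}(T)-L$. Lemma~\ref{line} and (\ref{F}) then give, on every ring,
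\begin{equation}\label{basic}
f\ge f_1(c)\ge qc(1-c).
\end{equation}
This bound ignores acceleration and is poor at low density. There we use Lemma~\ref{path}.

\begin{theorem}\label{lower}
On every ring, $f\ge f_\triangle(c)/8$.
\end{theorem}

\begin{proof}
For $\vm=1$ or $c\ge1/8$ this follows from (\ref{basic}). Otherwise it suffices to show
\[
V\ge V_0:=\min\{2M/3,\;qh/6\},
\]
since $cV_0\ge\min\{c\vm/3,q/8\}$.

We first reduce the number of paths. Define $w'$ and $S'\le S$ as in (\ref{w}) and (\ref{S}), but with $w'\to\max(w'-1,0)$ in every jump. A path consists of an initial run of jumps, followed by \emph{units}. A unit is one stay together with the $j\ge0$ jumps which follow it.

Suppose that $j\ge1$, and that both the stay and the last jump read $\eta=0$. Then we perform the stay after the $j$ jumps instead. It now reads the variable of the former last jump, so it again has $\eta=0$. Its cost does not increase, and $w'$ at the end of these steps is unchanged. Jumps only move to earlier times, so this procedure terminates. Hence $S'$ is minimized by a \emph{reduced} path, in which every unit with $j\ge1$ has $\eta=1$ at its stay or at its last jump.

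Let $\theta=-\ln(1-2q/3)$ and $\beta=\theta/V_0$. Since $\theta\ge(2q/3)/(1-q/3)$, we have
\[
\beta(h-V_0)\ge\theta(6/q-1)\ge4,\qquad \beta(M-V_0)\ge\theta/2\ge q/3 .
\]
Give a path of $\ell$ steps the weight $e^{-\beta(S'-V_0\ell)}7^{-w'(\ell)}$. A jump multiplies the weight by at most $7e^{-4}<1/7$. A stay multiplies it by at most $e^\theta7^{-\eta}$ if $w'<M$, and by at most $e^{-q/3}$ if $w'=M$.

Condition on the earlier noise and sum the expected factor of a reduced unit over $j$, using $\sum_{j\ge1}7^{-j}=1/6$. The result is at most
\begin{align*}
e^\theta\Big[p+\frac q7+\frac16\Big(\frac q7+pq\Big)\Big]&\le e^\theta\Big(1-\frac{2q}3\Big)=1 &&(w'<M),\\
e^{-q/3}\Big[1+\frac{1-p^2}6\Big]&\le1&&(w'=M).
\end{align*}
There are $T+1$ possible starting cars, and the number of units lies between $0$ and $T$. The initial run contributes at most a factor $7/6$. Therefore
\[
\E\, e^{-\beta(S_T-V_0T)}\le\tfrac76\,7^M(T+1)^2 .
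\]
Jensen's inequality gives $\E S_T\ge V_0T-O(\ln T)$, and Lemma~\ref{path} completes the proof.
\end{proof}

\section{Jam-Oriented Approach}

A single car on a ring of $\vm+1$ sites has flow $(\vm-p)/(\vm+1)$, which is close to $1$ for large $\vm$. A bound on the capacity must therefore use the size of the system. We show that in too large a flow one long stop would start a jam which never dissolves, and that this contradicts stationarity. The inflow has to be measured along a line which the jam cannot influence.

\begin{theorem}\label{upper}
For every finite $\vm$,
\[
\bar f(c)\le\gamma(p)\,(1-c),\qquad \gamma(p)=\frac q{1-pq}<1 .
\]
\end{theorem}

Since $\gamma\le4q/3$ and $V\le\vm-p$, this gives the second half of (\ref{univ}).

\begin{proof}
\emph{Infinite system.} Take stationary states whose flows tend to $\bar f(c)$, where $c>0$, and average them over cyclic relabellings of the cars. The mean gaps are bounded, so the laws of $\omega=(g_k,v_k)_{k\in\mathbb Z}$ converge along a subsequence. The limit is invariant under shifts of $k$. As the rules are local, it is stationary for the dynamics on the line. It satisfies $\E v_0=\bar f/c$ and $\E g_0\le1/c-1$.

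Put $x_0(0)=0$. By the ergodic theorem the limits
\[
\bar g=\lim_{k\to\infty}\frac1k\sum_{j=1}^kg_j(0),\qquad \bar v=\lim_{t\to\infty}\frac{x_k(t)}t
\]
exist and have means $\E g_0$ and $\E v_0$. The second does not depend on $k$, because $g_k(t)/t\to0$ in probability.

Moreover, $\bar v$ is almost surely a function of $\omega(0)$. To see this, let $\phi(\omega)$ be its expectation for the initial state $\omega$. Then $\phi(\omega(t))\to\bar v$ by martingale convergence. By stationarity $\E|\phi(\omega(t))-\bar v|$ does not depend on $t$, so it vanishes.

It suffices to prove $\bar v\le\gamma\bar g$ almost surely. If this fails, there is a number $W>0$ such that $\gamma\bar g<W<\bar v$ for a set of initial states of positive probability. On this set all terms of the stationary sequence
\[
A_k=\sup_{t\ge0}\,[Wt-x_k(t)+x_k(0)]
\]
are finite. By the ergodic theorem, the indices with $A_k\le A$ have positive density for some random $A<\infty$. Every $k$ is then followed by such an index $k'=k+o(k)$. Since $x_k\ge x_{k'}$, we obtain almost surely
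\begin{equation}\label{shape}
x_k(t)\ge Wt-(\bar g+1)k-o(k)\qquad(k\to\infty),
\end{equation}
uniformly in $t\ge0$. From now on we fix an initial state in this set for which these statements hold almost surely.

\emph{The inflow line.} Put $b_0=0$, and for $k\ge1$ define
\[
\tau_k=\min\{t\ge0:\ x_k(t)+u_k(t)\ge b_{k-1}-1\},\qquad b_k=b_{k-1}-1-\xi_k(\tau_k).
\]
These times are finite because $\bar v>0$. For $t>\tau_k$ we have $x_k(t)\ge b_k$. Given the noise of all cars ahead, the event $\tau_k=t$ is decided before $\xi_k(t)$ is drawn. The variables $\xi_k(\tau_k)$ are therefore independent with mean $p$, and $b_k=-(1+p)k+o(k)$.

For the same reason we may generate the noise of each car $k\ge1$ from two independent sequences. An \emph{early} one is used for $t\le\tau_k$ and a \emph{late} one for $t>\tau_k$.

The early sequences alone determine all $\tau_k$, $b_k$ and $x_k(\tau_k)$. Indeed, the quantity $\min(x_k+u_k,b_{k-1}-1)$ depends on the leader only through $\min(x_{k-1},b_{k-1})$. Thus $b_{k-1}$, this truncated trajectory and the early noise of car $k$ determine $\tau_k$, $b_k$ and $x_k(t)$ for $t\le\tau_k$. They then determine $\min(x_k,b_k)$ at all times. The induction starts from $\min(x_0,b_0)=0$.

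Let $a=\min(W,1)$ and
\[
R_k(t)=at-x_k(t),\qquad H_k=\sup\{R_k(t):\ x_k(t)\ge b_k\}.
\]
Eliminating $t$ by (\ref{shape}) and using $a\le W$, we find almost surely
\begin{equation}\label{H}
\limsup_{k\to\infty}\frac{H_k}k\le\nu:=1+p+\frac aW(\bar g-p).
\end{equation}
Here $\nu<1+a/q$. For $W\le1$ this follows from $\bar g<W/\gamma\le W/q$, and for $W>1$ from $\bar g/W<1/\gamma=1/q-p$.

Choose $\nu'$ with $\nu<\nu'<1+a/q$. Since $R_k(\tau_k)\le H_k+\vm$, there is a constant $K$ for which the event
\[
E_1=\{R_k(\tau_k)<K+\nu'(k-1)\ \text{for all }k\ge1\}
\]
has positive probability. It depends only on the early noise.

\emph{The first stop.} Let $E_2$ be the event that $R_0(t)\ge K$ for some $t$. It depends only on the cars $k\le0$. To see that it has positive probability, condition on the noise of the cars $k<-M$. Give car $-M$ the noise $\xi=1$ at all times, so that its velocity is at most $M$ from time $1$ on.

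Suppose that a car has velocity at most $i\le M$ from some time on. Give its follower $\xi=0$ until, after that time, it makes a step with $u=g$. This must happen, since otherwise the follower would reach $\vm$ and catch up. After this step its gap is at most $i$. With $\xi=1$ from then on, its velocity stays at most $\max(i-1,0)$.

After $M$ repetitions car $0$ is permanently at rest. Only finitely many of the prescribed values are needed until $R_0\ge K$. Hence $\Prob(E_2)>0$.

\emph{Growth of the jam.} Put $m_0=K$. For $k\ge1$ let $\sigma_k$ be the first time $t>\tau_k$ with $R_k(t)\ge m_{k-1}+1+a$. Let $G_k$ be the number of consecutive ones at the start of $\xi_k(\sigma_k),\xi_k(\sigma_k+1),\dots$, and set
\[
m_k=m_{k-1}+1+a+aG_k .
\]
If $\sigma_k=\infty$, we take $G_k$ from an independent auxiliary sequence.

Given all early noise and everything concerning the cars ahead, $\Prob(G_k\ge j)=p^j$. Thus $m_k$ is a random walk with drift $1+a/q>\nu'$, independent of $E_1\cap E_2$. The event $E_3$ that $m_k\ge K+\nu'k$ for all $k$ has positive probability. By independence, so has $E_1\cap E_2\cap E_3$.

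On this intersection $R_k(\tau_k)<m_{k-1}$ for all $k\ge1$. We claim that for each $k\ge0$ there is a time $t_k$ with $x_k(t_k)\ge b_k$ and $R_k(t_k)\ge m_k$. For $k=0$ this is $E_2$. Suppose it holds for $k-1$. If $\tau_k>t_{k-1}$, then $x_k(\tau_k)<b_{k-1}\le x_{k-1}(t_{k-1})$. This would give $R_k(\tau_k)>m_{k-1}$, so $\tau_k\le t_{k-1}$. From $x_k(t+1)\le x_{k-1}(t)-1$ we get
\[
R_k(t_{k-1}+1)\ge m_{k-1}+1+a .
\]
Hence $\sigma_k$ is finite, and $R_k$ strictly increases in the step leading to $\sigma_k$. Since $a\le1$, this forces $v_k(\sigma_k)=0$. The car then remains at rest for $G_k$ further steps, and $t_k=\sigma_k+G_k$ proves the claim.

We conclude that $H_k\ge K+\nu'k$ for all $k$ with positive probability. This contradicts (\ref{H}).
\end{proof}

\section{The Free-Flow Branch}

A path can remain slow only by jumping often. The necessary frequency of jumps is at least
\begin{equation}\label{alpha}
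\alpha(p)=\max(\alpha_1,\alpha_2),\qquad
\alpha_1=\frac{1-\sqrt p}2,\qquad
\alpha_2=\frac{(\sqrt{2q}-1)_+^2}{(\sqrt{2q}-1)_+^2+p},
\end{equation}
where $y_+=\max(y,0)$. Note that $\alpha_1$ is the maximum of (\ref{f1}). To make this precise, define the \emph{gain} of a path by $\Gamma=s-\sum_{\rm jumps}\xi$.

\begin{lemma}\label{gain}
For $0<\alpha<\alpha(p)$ there are $\kappa,C>0$, depending only on $p$ and $\alpha$, with the following property. On the line, the probability that some path of $\ell$ steps with a given end has $n\le\alpha\ell$ and $\Gamma\le\kappa\ell$ is at most $Ce^{-\kappa\ell}$.
\end{lemma}

\begin{proof}
If $\alpha<\alpha_1$, we use $\Gamma\ge s-n\ge F_1(\ell)-2\alpha\ell$. Since $U(1)=2\alpha_1$, the claim follows from the exponential bound after (\ref{F}).

Now let $\alpha<\alpha_2$. Paths with $m$ stays and $n$ jumps are up-right lattice paths from $(0,0)$ to $(m,n)$, which read independent variables at the sites other than the origin. Let $X$ be the largest sum of these variables along such a path. Then $\Gamma\ge m-X$.

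The variables $\xi$ are dominated by geometric ones with law $qp^j$, $j\ge0$. For these, the expected last-passage time to $(im,in)$, divided by $i$, tends to $(p(m+n)+2\sqrt{pmn})/q$ \cite{joh}. By superadditivity this limit bounds $\E X$. Thus
\[
m-\E X\ge\frac{2qm-(\sqrt m+\sqrt{pn})^2}q .
\]
The right side is positive for $n/\ell<\alpha_2$. By continuity it is at least $\epsilon\ell$ for all $n\le\alpha\ell$, with some $\epsilon>0$. Changing the noise at one time changes $X$ by at most $1$. The bounded differences inequality gives $\Prob(m-X\le\epsilon\ell/2)\le e^{-\epsilon^2\ell/2}$, and we sum over $n$.
\end{proof}

The next lemma passes from finite to infinite times. Its proof is a counting argument of the kind used for greedy lattice animals \cite{cggk}.

\begin{lemma}\label{block}
Let $h\ge0$ and $V_0\ge0$. If $\Prob(S_T<V_0T)\le\zeta$ on the line, then $V\ge V_0(1-5\sqrt{T\zeta})$ on every ring of density $c$.
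\end{lemma}

\begin{proof}
Divide a path of $JT$ steps into $J$ blocks, and reset $w$ to $0$ at the start of each. Call a block bad if some path of $T$ steps with the same end costs less than $V_0T$. For a given end this has probability at most $\zeta$, by Lemma~\ref{line}. Blocks at different times are independent.

Let $B$ be the largest number of bad blocks on a path ending at car $0$. There are at most $J^j/j!$ choices of $j$ blocks. Their end cars form a monotone sequence, for which there are at most $\binom{JT+j}{j}\le(2JT)^j/j!$ choices. Hence
\[
\E e^{B}\le\sum_{j\ge0}\frac{(2eJ^2T\zeta)^j}{(j!)^2}\le\exp\big(2J\sqrt{2eT\zeta}\big),
\]
and $\E B\le5J\sqrt{T\zeta}$. Costs are nonnegative, so $S_{JT}\ge V_0T(J-B)$. We apply Lemma~\ref{path} and let $J\to\infty$.
\end{proof}

Fix $\alpha<\alpha(p)$ and integers $T$ and $\ell_0\ge2$, and consider the paths of $T$ steps ending at car $0$. Let $\mathcal G$ be the event that every segment of such a path with $\ell\ge\ell_0$ steps and gain at most $\kappa\ell$ contains more than $\alpha\ell$ jumps. By Lemma~\ref{gain},
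\begin{equation}\label{G}
1-\Prob(\mathcal G)\le C(T+1)^3e^{-\kappa\ell_0}.
\end{equation}

Cut a path into \emph{pieces} at all times at which $w=M$. A stay which starts at $w=M$ is a piece by itself. In a piece of two or more steps, the upper cutoff in (\ref{w}) therefore never acts. The gain of such a piece is at most the change of $w$. This is at most $M$ for the first piece and at most $0$ for the others.

We discard the first piece if it has fewer than $\ell_*=\ell_0+M/\kappa$ steps. On $\mathcal G$ every remaining piece, with $\ell$ steps and $n$ jumps, is of one of two types:
\begin{equation}\label{types}
\begin{array}{ll}
\text{short:}&\ell<\ell_0,\text{ and }w\ge M-n\text{ throughout};\\
\text{long:}&\ell\ge\ell_0,\text{ and }n>\alpha\ell .
\end{array}
\end{equation}

We can now compare the flow with
\begin{equation}\label{FI}
f_*(c)=\tfrac12\Big(1+cM-\sqrt{(1-cM)^2-4qc(1-c\vm)}\Big).
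\end{equation}
This equals $c[M+U(\lambda_0)]$ with $\lambda_0=1/c-\vm$, and it reduces to (\ref{f1}) for $\vm=1$. It is known as the flow of the Fukui--Ishibashi model \cite{fi,wwhh}, whose cars have no velocity memory and do not overreact.

\begin{theorem}\label{free}
Let $\rho<\alpha(p)$. There is a constant $C$, depending only on $p$ and $\rho$, such that for every $\vm$ and every $c\le\rho/\vm$
\[
f\ge f_*(c)-Cc^3\ln(1/c)\quad\text{on every ring},\qquad \bar f(c)\le f_*(c).
\]
\end{theorem}

\begin{proof}
Along any path the position $x_{k(t)}(t)$ changes by at most $M+\eta$ in a stay and by at most $-1$ in a jump. Average the stationary state over cyclic relabellings, so that $\E[x_{-n}(0)-x_0(0)]=n/c$ for each fixed $n$. Choose a path which attains $F_{\lambda_0}(T)$. This choice is independent of the initial state, and hence $VT\le MT+\E F_{\lambda_0}(T)$. For $N>T$ the last term is the same as on the line. The upper bound follows from (\ref{F}).

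For the lower bound we may assume that $c$ is smaller than a constant depending on $p$ and $\rho$, since otherwise it suffices to enlarge $C$. All constants below depend only on $p$ and $\rho$. Choose $\alpha\in(\rho,\alpha(p))$ and put
\[
\delta=\tfrac12(1-\rho/\alpha),\quad T=\lceil c^{-7}\rceil,\quad \ell_0=\lceil A\ln(1/c)\rceil,\quad \lambda=h-M-\ell_0,
\]
with a constant $A$ fixed below. For small $c$,
\begin{equation}\label{par}
\delta/c\le\lambda\le1/c,\qquad h\ge M/\alpha+\delta\lambda,\qquad \delta\lambda/2\ge1/\alpha .
\end{equation}

On the line, run the stationary process (\ref{Y}) with mean gap $\lambda$, using the noise which the paths read. Besides $\mathcal G$ we require two events:
\begin{itemize}
\item[(i)] At each time $t\le T$, any $n\ge\alpha\ell_0$ consecutive gaps of $Y$ among the cars $-T,\dots,0$ add up to at least $(1-\delta/2)\lambda n$.
\item[(ii)] $Y_0(T)-Y_0(0)\ge(U(\lambda)-c^2)T$, and the deviation (\ref{Delta}) satisfies $\Delta_T\le c^2T$.
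\end{itemize}
The gaps divided by $\lambda$ have uniformly exponential tails. By Chernoff's bound there is $\kappa'>0$ such that (i) fails with probability at most $(T+1)^3e^{-\kappa'\ell_0}$, and (ii) with probability at most $3Te^{-\kappa'c^6T}$. In view of (\ref{G}), we can fix $A$ so that the total probability of failure is at most $\zeta=c^{20}$ for small $c$.

Suppose that all three events occur. We claim that the cost of each retained piece satisfies
\begin{equation}\label{piece}
S_{\rm piece}\ge M\ell+\lambda n+\Delta Y,
\end{equation}
where $\Delta Y$ is the change of $Y_{k(t)}(t)$ along the piece. For a short piece,
\[
S_{\rm piece}\ge(\ell-n)(M-n)+s+hn\ge M\ell+\lambda n+s,
\]
and $\Delta Y\le s$ by (\ref{Y}). For a long piece, (\ref{types}) and (\ref{par}) give $S_{\rm piece}\ge hn\ge M\ell+\delta\lambda n$. A car of the process $Y$ advances by at most $\ell$ during the piece. Therefore (i) and (\ref{par}) give
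\[
\Delta Y\le\ell-(1-\delta/2)\lambda n\le-(1-\delta)\lambda n .
\]
This proves (\ref{piece}). For a discarded piece the right side of (\ref{piece}) is at most $(M+\lambda+1)\ell_*=O(c^{-2})$, while the left side is nonnegative.

Summing over the pieces and using (ii), we obtain for every path
\[
S\ge MT+Y_0(T)-Y_0(0)-\Delta_T-O(c^{-2})\ge\big(M+U(\lambda)-3c^2\big)T .
\]
Since $\vm\le1/c$, Lemma~\ref{block} yields $V\ge M+U(\lambda)-4c^2$. Finally $\lambda_0-\lambda=\ell_0+1$, and $U'(y)=O(y^{-2})$ by (\ref{U}). Thus $U(\lambda_0)-U(\lambda)=O(c^2\ln(1/c))$, and multiplication by $c$ gives the result.
\end{proof}

Expanding (\ref{FI}), we see that every thermodynamic limit of the flow obeys
\begin{equation}
f=c(\vm-p)-\frac{pq\,c^2}{1-c\vm}+O\big(c^3\ln(1/c)\big),\qquad c\vm\le\rho .
\end{equation}
The product $c\vm$ need not be small here. At a fixed flow below $\alpha(p)$ the error is $O(\vm^{-3}\ln\vm)$, so the formula becomes more accurate as $\vm$ grows.

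\section{The Automaton Without Speed Limit}

In this Section we let $\vm$ grow. On a given ring all values $\vm\ge L$ produce the same dynamics, which defines the model with $\vm=\infty$ \cite{sk}. Its cars still accelerate by one unit per step. It thus differs from the modified automaton of \cite{ss}, whose flow vanishes as $c\to0$.

\begin{theorem}\label{inf}
For every $p$ and $\epsilon\in(0,1)$ there is $v_0$ such that, for all $\vm\ge v_0$ and on every ring,
\[
f\ge(1-\epsilon)\min\{c\vm,\ \alpha(p)(1-2c)\}.
\]
For $\vm=\infty$ one has $f\ge\alpha(p)(1-2c)$ on every ring.
\end{theorem}

\begin{proof}
We may assume $h>0$. Fix $\alpha<\alpha(p)$, and take $T=M^2$ and $\ell_0=\lceil\sqrt M\,\rceil$. By (\ref{types}), each step of a short piece costs at least $\min(M-\ell_0,h)$, and a long piece costs at least $\alpha h\ell$. On $\mathcal G$ we therefore have
\[
S_T\ge(T-\ell_*)\min(M-\ell_0,\alpha h).
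\]
Let $\zeta$ be the right side of (\ref{G}). As $M\to\infty$, the quantities $\ell_*/T$, $\ell_0/M$ and $T\zeta$ tend to $0$, and none of them depends on $c$ or $L$. Lemma~\ref{block}, with $\alpha$ close enough to $\alpha(p)$, gives the first statement. For the second, fix the ring and let $\vm\to\infty$ and $\epsilon\to0$.
\end{proof}

Without a speed limit the flow thus remains positive as $c\to0$, with lower limit at least $\alpha(p)$. This proves the behaviour seen in the simulations of \cite{sk}.

Theorems \ref{upper} and \ref{inf} also enclose the capacity:
\begin{equation}
\alpha(p)\le\liminf_{\vm\to\infty}\,\sup_c\bar f(c)\le\limsup_{\vm\to\infty}\,\sup_c\bar f(c)\le\gamma(p)<1 .
\end{equation}
For $p=1/2$ the bounds are $0.146\ldots$ and $2/3$. For $p\to0$ both tend to $1$, with $\alpha(p)=1-(3+2\sqrt2)p+O(p^2)$. For $p\to1$ they behave as $q/4$ and $q$. Flows close to $1$, as reported in \cite{mm}, therefore cannot persist on large rings at fixed $p$. In those simulations the ring held only about ten cars at the maximum for $\vm=1000$.

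For finite $\vm$, simulations indicate a smooth crossover from free to congested flow \cite{sk,esss}. Now let first $L\to\infty$ and then $\vm\to\infty$, with $\rho=c\vm$ fixed. The flow tends to $\rho$ for $\rho\le\alpha(p)$, and it never exceeds $\gamma(p)$. The order parameter $1-V/\vm$ therefore tends to zero for $\rho\le\alpha(p)$ and stays positive for $\rho>\gamma(p)$. Every limiting fundamental diagram has a point of nonanalyticity in $[\alpha(p),\gamma(p)]$, strictly below the deterministic transition at $\rho=1$.

The exact position of this point and the exact congested branch remain open. The upper bound $\gamma(p)$ has been proved only for this order of limits, and not for $\vm=L$.

\begin{thebibliography}{99}
\bibitem{ns} K. Nagel and M. Schreckenberg, \emph{J. Phys. I (France)} {\bf 2}, 2221 (1992).
\bibitem{ssni} M. Schreckenberg, A. Schadschneider, K. Nagel and N. Ito, \emph{Phys. Rev.} E {\bf 51}, 2939 (1995).
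\bibitem{ss} A. Schadschneider and M. Schreckenberg, \emph{Cellular automata for traffic flow: analytical results}, arXiv preprint (November 1995).
\bibitem{rev} A. Schadschneider, \emph{Eur. Phys. J.} B {\bf 10}, 573 (1999).
\bibitem{css} D. Chowdhury, L. Santen and A. Schadschneider, \emph{Phys. Rep.} {\bf 329}, 199 (2000).
\bibitem{dai} Y. E. Dai, A. Schadschneider and M. Schreckenberg, arXiv:2608.04731.
\bibitem{bb} A. Balouchi and D. A. Browne, arXiv:1511.01607.
\bibitem{bain} N. Bain, T. Emig, F.-J. Ulm and M. Schreckenberg, arXiv:1511.03709.
\bibitem{sk} M. Sasv\'ari and J. Kert\'esz, \emph{Phys. Rev.} E {\bf 56}, 4104 (1997).
\bibitem{mm} D. Makowiec and W. Miklaszewski, arXiv:physics/0511128.
\bibitem{dag} C. F. Daganzo, \emph{Transp. Res.} B {\bf 39}, 187 (2005).
\bibitem{sep} T. Sepp\"al\"ainen, \emph{Ann. Probab.} {\bf 26}, 1232 (1998).
\bibitem{hb} J. Hsu and P. J. Burke, \emph{IEEE Trans. Commun.} {\bf 24}, 358 (1976).
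\bibitem{joh} K. Johansson, \emph{Commun. Math. Phys.} {\bf 209}, 437 (2000).
\bibitem{cggk} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, \emph{Ann. Appl. Probab.} {\bf 3}, 1151 (1993).
\bibitem{fi} M. Fukui and Y. Ishibashi, \emph{J. Phys. Soc. Jpn.} {\bf 65}, 1868 (1996).
\bibitem{wwhh} B.-H. Wang, L. Wang, P. M. Hui and B. Hu, arXiv:cond-mat/9804269.
\bibitem{esss} B. Eisenbl\"atter, L. Santen, A. Schadschneider and M. Schreckenberg, \emph{Phys. Rev.} E {\bf 57}, 1309 (1998).
\end{thebibliography}

\end{document}
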